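\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\om}{\omega}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of the ASIP for one-parameter families]
{A short proof of the invariance principle for one-parameter families
of interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Schnellmann's almost sure invariance principle for
the orbit of a marked point in a transversal one-parameter family of piecewise
expanding interval maps. Only first and second conditional moments have to be
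estimated. The proof gives every error exponent $\gamma>1/4$, in place of
$\gamma>2/5$. A separate argument shows that the technical hypothesis on the
parameter partitions can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

We first describe the result for tent maps, leaving general families to
Section~\ref{s.main}. By a \emph{tent map} we mean a continuous map
$T:[0,1]\to[0,1]$ with $T(0)=T(1)=0$ which is $C^{1+\alpha}$ on each side of a
turning point $c$ and satisfies $1<\inf|T'|\le\sup|T'|<\infty$. It has exactly
one absolutely continuous invariant probability measure (acip) $\mu$; see
\cite{LY} and the references in \cite[Section~2]{S}. The map is called
\emph{mixing} if it is topologically mixing on the support of $\mu$. In that
case the Birkhoff sums of a H\"older function $\varphi$ obey the law of the
iterated logarithm (LIL) at almost every point \cite{HK,K}, with variance
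\begin{equation}\label{e.sigma}
\sigma(\varphi)^2=\int\bar\varphi^2\,d\mu
+2\sum_{k\ge1}\int\bar\varphi\cdot\bar\varphi\circ T^k\,d\mu,
\qquad \bar\varphi=\varphi-\int\varphi\,d\mu .
\end{equation}

This gives no information on the orbit of $c$. Schnellmann \cite{S} proved that
the LIL does hold at the turning point for almost every map in a family $T_a$
which is \emph{transversal} at $T_0$, meaning that
\begin{equation}\label{e.transversal}
C^{-1}\le\left|\frac{\partial_a\big(T_a^j(c_a)\big)|_{a=0}}
{(T_0^{j-1})'(T_0(c_0))}\right|\le C\qquad\text{for all large }j.
\end{equation}
He deduced it from an \emph{almost sure invariance principle} (ASIP). Random
variables $\xi_i$, $i\ge1$, satisfy the ASIP with error exponent $\gamma$ if
some probability space carries a standard Brownian motion $W$ and a sequence
$(\eta_i)$ with the same law as $(\xi_i)$ such that
\[
\sum_{i=1}^N\eta_i=W(N)+O(N^\gamma)\qquad\text{almost surely.}
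\]
Our random variables are functions of $a\in[0,\epsilon]$, with normalised
Lebesgue measure. Writing $\mu_a$ and $\sigma_a$ for the objects attached to
$T_a$, we put
\begin{equation}\label{e.phia}
\varphi_a=\frac1{\sigma_a(\varphi)}\Big(\varphi-\int\varphi\,d\mu_a\Big).
\end{equation}

\begin{theorem}\label{t.intro}
Let $T_a$ be a family of tent maps with properties (i) and (ii) of
Section~\ref{s.main}, transversal at $T_0$. Suppose that $T_0$ is mixing and that
$c_0$ is not periodic. For every H\"older function $\varphi$ with
$\sigma_0(\varphi)>0$ there is $\epsilon>0$ such that the functions
$a\mapsto\varphi_a(T_a^i(c_a))$ on $[0,\epsilon]$ satisfy the ASIP with every
error exponent $\gamma>1/4$. In particular, for almost every $a\in[0,\epsilon]$,
\[
\limsup_{N\to\infty}\frac1{\sqrt{2N\log\log N}}\sum_{i=1}^N
\Big(\varphi(T_a^i(c_a))-\int\varphi\,d\mu_a\Big)=\sigma_a(\varphi).
\]
\end{theorem}

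For $\gamma>2/5$ this is \cite[Theorems~1.1 and~1.3]{S}, a special case of the
main theorem \cite[Theorem~2.6]{S}. Our aim is a simpler proof of that main
theorem, in its full generality. Schnellmann's result has been applied to the
modulus of continuity of $a\mapsto\int\varphi\,d\mu_a$ by de Lima and Smania
\cite{LS} and by Contreras and P\'erez \cite{CP}. Aspenberg, Baladi and Persson
\cite{ABP} adapted his proof to the quadratic family, again with $\gamma>2/5$.
For related results see Persson \cite{P} on typicality, and Bianchi and He
\cite{BH} on a functional central limit theorem in holomorphic families. We know
of no earlier proof of the theorem besides the original one.

We keep the general plan of \cite{S}, whose probabilistic part goes back to
Strassen \cite{St} and to Philipp and Stout \cite{PS}: freeze the parameter on
small intervals, approximate by a martingale, and embed the martingale in a
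Brownian motion. Three changes remove most of the work.

First, we compare orbits rather than partitions. A single pointwise estimate
(Lemma~\ref{l.freeze}) gives the passage from parameter space to phase space. By
duality it also gives the continuity of the transfer operators, and so the
regularity of $\sigma_a$. The inductions matching cylinders in
\cite[Sublemmas~4.6 and~5.4]{S} are not needed.

Second, we read the technical condition (III) of \cite{S} as a bound on a sum of
norms of densities. All our errors are linear in these norms, so they can just be
added. No intervals are discarded or subdivided in the proof of the main theorem.

Third, we use very short blocks, arranged so that the martingale correction of
Gordin \cite{G} has a single term. The identity \eqref{e.identity} then yields
the law of large numbers for the squared martingale differences from second
moments alone. This replaces the four-point correlations, the covariances of
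squared blocks and the G\'al--Koksma theorem in \cite[Section~6]{S}. It is also
the reason for the better exponent.

Besides textbook probability, the proof of the main theorem quotes only the basic
properties of Keller's function space, the spectral gap of the single map $T_0$,
and Skorokhod's embedding. No lemma of \cite{S} is used.

Section~\ref{s.main} contains the setting and the main statement, and
Section~\ref{s.tent} applies it to tent maps. The proof occupies
Sections~\ref{s.prel}--\ref{s.asip}. Section~\ref{s.III}, on which that proof
does not depend, shows that condition (III) can be omitted.

\section{Main statement}\label{s.main}

Fix $0<\alpha\le1$ and $1<\lambda\le\Lambda<\infty$. For $a\in[0,1]$ let
$T_a:[0,1]\to[0,1]$ have \emph{partition points}
$0=b_0(a)<\dots<b_{p_0}(a)=1$. On each \emph{branch} $(b_{k-1}(a),b_k(a))$ the
map is $C^{1+\alpha}$, with H\"older constant independent of $a$, and
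$\lambda\le|T_a'|\le\Lambda$. As in \cite{S}, each $T_a$ is assumed to have a
unique acip $\mu_a=h_a\,dm$, where $m$ is Lebesgue measure. Mixing,
$\sigma_a(\varphi)$ and $\varphi_a$ are defined as in the introduction; the
values of $T_a$ at the partition points play no role. The dependence on the
parameter is as follows.
\begin{itemize}
\item[(i)] The number $p_0$ does not depend on $a$, and the functions $b_k$ are
Lipschitz, say with constant $L$.
\item[(ii)] On every parameter interval where $x$ is not a partition point,
$a\mapsto T_a(x)$ is $C^{1+\alpha}$ and $a\mapsto T_a'(x)$ is $\alpha$-H\"older.
On every branch, $x\mapsto\partial_aT_a(x)$ is $\alpha$-H\"older. All the
H\"older constants are uniform.
\end{itemize}
We call the sets $\{(a,x):b_{k-1}(a)<x<b_k(a)\}$ \emph{strips}. By (i), two
nearby points of a strip can be joined inside it by three segments parallel to
the axes, of total length comparable to their distance. So, by (ii), $T_a'(x)$
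and $\partial_aT_a(x)$ are jointly $\alpha$-H\"older on each strip. In particular
$M=\sup|\partial_aT_a(x)|$ is finite.

\subsection{Partitions}
Let $x_0:[0,1]\to[0,1]$ be $C^{1+\alpha}$ and put $x_n(a)=T_a^n(x_0(a))$. Given
$\epsilon>0$, consider the set of $a\in(0,\epsilon)$ for which none of
$x_0(a),\dots,x_{n-1}(a)$ is a partition point of $T_a$. Its connected components
form the collection $\PP_n$. On each $\om\in\PP_n$ the function $x_n$ is $C^1$,
and for each $i<n$ the graph of $x_i$ over $\om$ stays in one strip.

\subsection{Observables}
Let $\osc(f,r,x)$ be the essential supremum minus the essential infimum of $f$
on $(x-r,x+r)\cap[0,1]$. Fix $A>0$. The space $V_\alpha$ of functions of
generalised bounded variation consists of the real $f\in L^1(m)$ for which
\[
\|f\|_\alpha=|f|_\alpha+\|f\|_1<\infty,\qquad
|f|_\alpha=\sup_{0<r\le A}r^{-\alpha}\int_0^1\osc(f,r,x)\,dx .
\]
It is a Banach space, and $\|f\|_\infty\le C\|f\|_\alpha$ and
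$\|fg\|_\alpha\le C\|f\|_\alpha\|g\|_\alpha$; see \cite[Theorem~1.13]{K} and
\cite[Proposition~3.4]{Sa}. Hence different values of $A$ give equivalent norms,
and
\begin{equation}\label{e.osc}
\int_0^1\osc(f,r,x)\,dx\le Cr^\alpha\|f\|_\alpha\qquad\text{for all }r>0.
\end{equation}
We represent $f\in V_\alpha$ by the limit, as $r\to0$, of its essential supremum
on $(x-r,x+r)$. Then $|f(x)-f(y)|\le\osc(f,r,x)$ whenever $|x-y|<r$. By
Lemma~\ref{l.dist} below, this choice affects $f\circ x_n$, $n\ge1$, only on a
null set.

Let $\LL_a$ be the transfer operator of $T_a$, so that
$\int g\,\LL_af\,dm=\int f\cdot g\circ T_a\,dm$. Keller \cite[Theorem~3.3]{K}
proved that it is quasi-compact on $V_\alpha$. For a mixing map with a unique
acip, the eigenvalue $1$ is simple and there is no other one of modulus $1$. We
use this classical fact for $T_0$ only, in the following form: if $T_0$ is
mixing, there is $\rho_0<1$ such that
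\begin{equation}\label{e.gap0}
\|\LL_0^nf\|_1\le C\rho_0^n\|f\|_\alpha
\qquad\text{whenever }f\in V_\alpha\text{ and }\textstyle\int f\,dm=0 .
\end{equation}

\subsection{Main statement}
These are the three conditions of \cite{S}.
\begin{itemize}
\item[(I)] For each $n\ge0$, the point $x_n(a)$ is not a partition point of $T_a$
when $a>0$ is small enough. There is $C$ such that
\[
C^{-1}\le\lim_{a\downarrow0}\left|\frac{x_n'(a)}{(T_a^n)'(x_0(a))}\right|\le C
\qquad\text{for all }n\ge1 .
\]
\item[(II)] The map $T_0$ is mixing. There are $\epsilon>0$, $C$ and
$\tilde\rho<1$ such that
\[
\|\LL_a^nf\|_\alpha\le C\tilde\rho^{\,n}\|f\|_\alpha+C\|f\|_1
\qquad\text{for all }a\in[0,\epsilon],\ n\ge1,\ f\in V_\alpha .
\]
\item[(III)] For some $\epsilon>0$ and every $\delta>0$,
\[
\sum_{\om\in\PP_n}\frac1{\sup_\om|x_n'|}=O\big(e^{n^\delta}\big).
\]
\end{itemize}

\begin{theorem}\label{t.main}
Assume (i), (ii) and (I)--(III), and let $\varphi\in V_\alpha$ satisfy
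$\sigma_0(\varphi)>0$. Then there is $\epsilon>0$ such that the functions
\[
\xi_i(a)=\varphi_a(x_i(a)),\qquad a\in[0,\epsilon],\quad i\ge1,
\]
satisfy the ASIP with every error exponent $\gamma>1/4$.
\end{theorem}

In \cite[Theorem~2.6]{S} it is further assumed that the support of $\mu_a$
varies regularly with $a$ and contains $x_0(a)$. We need neither assumption.
Under the second one, the partitions in \cite{S} agree with ours, because the
support is forward invariant. So Theorem~\ref{t.main} contains Schnellmann's
theorem. In Section~\ref{s.III} we add the following complement.

\begin{theorem}\label{t.noIII}
Theorem~\ref{t.main} remains true without condition (III).
\end{theorem}

Below, $C$ and $c$ denote positive constants which may change from line to line.
They never depend on parameters, times or partition elements.

\section{Tent maps}\label{s.tent}

Several classes of families are shown in \cite[Section~3]{S} to satisfy
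(I)--(III), and Theorem~\ref{t.main} applies to all of them. For completeness we
treat tent maps here. By Theorem~\ref{t.noIII}, only (I) and (II) have to be
checked.

\begin{theorem}\label{t.tent}
Let $T_a$ be a family of tent maps satisfying (i), (ii) and
\eqref{e.transversal}, with one-sided derivatives if $c_0$ is periodic, and let
$T_0$ be mixing. Suppose that there is $p\ge1$ with $\lambda^{\alpha p}>2$ and
$T_0^i(c_0)\ne c_0$ for $0<i<p$. Then the conclusion of Theorem~\ref{t.intro}
holds for every $\varphi\in V_\alpha$ with $\sigma_0(\varphi)>0$.
\end{theorem}

Theorem~\ref{t.intro} follows on decreasing $\alpha$ until $\varphi$ is
$\alpha$-H\"older and then taking $p$ large.

\begin{proof}
\emph{Condition (I).} Put $v_j(a)=T_a^j(c_a)$. Differentiating $v_1$ from the two
sides of the turning point gives
$v_1'(a)=(\partial_aT_a)(c_a\pm)+T_a'(c_a\pm)\,\partial_ac_a$ almost everywhere.
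The two slopes differ by at least $2\lambda$, so solving these equations shows
that the Lipschitz functions $c_a$ and $v_1$ are $C^{1+\alpha}$.

Suppose that $v_i(a)\in\{0,c_a,1\}$ for some $i\ge1$ along a sequence
$a\downarrow0$. Along a subsequence, either $v_j(a)=0$ for all $j>i$, or
$v_j(a)=c_a$ for all multiples $j$ of $i$. Then $|v_j'(0+)|\le L$ for infinitely
many $j$, which contradicts \eqref{e.transversal}. So for large $j_0$ the
function $x_0=v_{j_0}$ is $C^{1+\alpha}$ near $0$ and satisfies (I). Only small
parameters matter, and the shift by $j_0$ changes the Birkhoff sums by $O(1)$.

\emph{Condition (II).} We repeat the usual Lasota--Yorke estimate \cite{K,Sa},
keeping track of the constants. There is $d\in(0,1)$ with $|v_i(a)-c_a|\ge d$ for
$0<i<p$ and all small $a$. Let $q$ be so large that $\theta=\lambda^{-q}\le1/4$,
put $S=T_a^q$, and use the norm with $A=d\Lambda^{-q}$. If $J$ is an interval of
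length at most $A$, the times $i<q$ with $c_a\in T_a^i(J)$ are at least $p$
apart. So $J$ meets at most $Q=2^{\lceil q/p\rceil}$ branches of $S$.

Write $\LL_a^qf=\sum_IF_I$, where $I$ runs over the branches of $S$ and
$F_I=\LL_a^q(f1_I)$. Let $r\le A$. If $y\in I$ and $S(y)$ is at distance at least
$r$ from the endpoints of $S(I)$, the standard distortion bound
$|S'(y)/S'(z)-1|\le C|S(y)-S(z)|^\alpha$ on $I$ gives
\[
\osc(F_I,r,S(y))\le\frac C{|S'(y)|}\big(\osc(f,\theta r,y)+r^\alpha|f(y)|\big).
\]
If $|x-S(e)|<r$ for an endpoint $e$ of $I$, then
\[
\osc(F_I,r,x)\le2\theta\sup_{|y-e|<2\theta A}|f(y)|
\le\frac1A\int_{|y-e|<2\theta A}\big(|f(y)|+\osc(f,4\theta A,y)\big)\,dy .
\]
At all other points the oscillation is zero. Each $y$ occurs in the last integral
for at most $2Q$ pairs $(I,e)$. Integrating, summing and using
$r/A\le(r/A)^\alpha$, we get
\[
|\LL_a^qf|_\alpha\le CQ\theta^\alpha|f|_\alpha+CQA^{-\alpha}\|f\|_1 ,
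\]
with $C$ independent of $q$ and $a$. Since $\lambda^{\alpha p}>2$, we can fix $q$
with $CQ\theta^\alpha<1$. The same computation for $S=T_a$, with
$\|f\|_\infty\le C\|f\|_\alpha$ near the endpoints, shows that the $\LL_a$ are
uniformly bounded on $V_\alpha$. Now (II) follows by iteration.
\end{proof}

\section{Preliminaries for the proof of Theorem~\ref{t.main}}\label{s.prel}

This section does not use (III). In it we decrease $\epsilon$ finitely many
times; afterwards $\epsilon$ is fixed. All parameters lie in $[0,\epsilon]$. By
(II), the operators $\LL_a^n$ are uniformly bounded on $V_\alpha$. In particular
$\LL_a^n1\le C$, that is,
\begin{equation}\label{e.bounded}
\int g\circ T_a^n\,dm\le C\int g\,dm\qquad\text{for }g\ge0 .
\end{equation}
We put $R=L+1+M/(\lambda-1)$.

\begin{lemma}[Freezing the parameter]\label{l.freeze}
Let $f\in V_\alpha$, $k\ge0$, $r>0$, and let $s$ be a parameter. There is a
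function $\Delta$ with $\int\Delta\,dm\le C(\Lambda^kr)^\alpha\|f\|_\alpha$ such
that
\[
|f(T_a^k(y))-f(T_s^k(y))|\le\Delta(y)
\qquad\text{for all $y$ and all $a$ with }|a-s|\le r .
\]
\end{lemma}

\begin{proof}
Put $r_i=R\Lambda^ir$. Let $B$ be the set of $y$ such that, for some $i<k$, the
point $T_s^i(y)$ is at distance at most $r_i+Lr$ from a partition point of $T_s$.
By \eqref{e.bounded}, $m(B)\le\min(1,C\Lambda^kr)\le C(\Lambda^kr)^\alpha$. For
$y\notin B$ we claim that
\[
|T_a^i(y)-T_s^i(y)|\le Mr\sum_{0\le j<i}\Lambda^j<r_i,\qquad0\le i\le k .
\]
Suppose this holds for some $i<k$. Then $z=T_a^i(y)$ lies in the same branch of
$T_s$ as $T_s^i(y)$, at distance more than $Lr$ from its endpoints. Hence
$|T_a(z)-T_s(z)|\le Mr$ and $|T_s(z)-T_s^{i+1}(y)|\le\Lambda|z-T_s^i(y)|$, which
gives the claim for $i+1$. By \eqref{e.bounded} and \eqref{e.osc} we can take
$\Delta(y)=2\|f\|_\infty1_B(y)+\osc(f,r_k,T_s^k(y))$.
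\end{proof}

The first part of the next statement is a case of the stability theorem of
Keller and Liverani \cite{KL}. We prove it by the direct contraction argument
familiar from sequential systems (cf.\ \cite{CR}). Put $\kappa=\alpha/8$.

\begin{proposition}[Uniform mixing and regularity]\label{p.uniform}
For small $\epsilon$ there is $\rho<1$ such that
\begin{equation}\label{e.gap}
\Big\|\LL_a^nf-h_a\int f\,dm\Big\|_\alpha\le C\rho^n\|f\|_\alpha
\qquad\text{for all }f\in V_\alpha,\ n\ge0 .
\end{equation}
Moreover $\|h_a\|_\alpha\le C$, $\sigma_a(\varphi)\ge c$,
$\|\varphi_a\|_\alpha\le C$, and
\begin{equation}\label{e.holder}
\sup|\varphi_a-\varphi_s|\le C|a-s|^\kappa .
\end{equation}
\end{proposition}

\begin{proof}
Let $g=(\LL_a-\LL_s)f$, so that $\|g\|_\alpha\le C\|f\|_\alpha$.
Lemma~\ref{l.freeze}, applied to $g$ with $k=1$, gives
\[
\|g\|_1^2\le\int g^2\,dm=\int f\cdot(g\circ T_a-g\circ T_s)\,dm
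\le C|a-s|^\alpha\|f\|_\alpha^2 .
\]
Since $\LL_a^n-\LL_s^n=\sum_{i<n}\LL_a^{n-1-i}(\LL_a-\LL_s)\LL_s^i$ and $\LL_a$
does not increase the $L^1$ norm,
\begin{equation}\label{e.close}
\|(\LL_a^n-\LL_s^n)f\|_1\le Cn|a-s|^{\alpha/2}\|f\|_\alpha .
\end{equation}
If $\int f\,dm=0$, then (II), \eqref{e.gap0} and \eqref{e.close} give
\[
\|\LL_a^{2n}f\|_\alpha\le C\tilde\rho^{\,n}\|\LL_a^nf\|_\alpha+C\|\LL_a^nf\|_1
\le C\big(\tilde\rho^{\,n}+\rho_0^n+n\epsilon^{\alpha/2}\big)\|f\|_\alpha .
\]
Choose $n$, and then $\epsilon$, so that the right side is at most
$\|f\|_\alpha/2$. Iterating gives \eqref{e.gap} for functions of mean zero.
Applied to $\LL_a1-1$, this shows that $\LL_a^n1$ converges in $V_\alpha$. The
limit is $h_a$, so $\|h_a\|_\alpha\le C$. For general $f$, apply the mean zero
case to $f-h_a\int f\,dm$.

Taking $f=1$ and $n=\lceil|a-s|^{-\alpha/4}\rceil$ in \eqref{e.gap} and
\eqref{e.close}, we get $\|h_a-h_s\|_1\le C|a-s|^{\alpha/4}$. Let
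$\bar\varphi_a=\varphi-\int\varphi\,d\mu_a$. It follows that the correlations
$\Gamma_k(a)=\int\bar\varphi_a\,\LL_a^k(\bar\varphi_ah_a)\,dm$ satisfy
\begin{equation}\label{e.corr}
|\Gamma_k(a)|\le C\rho^k,\qquad
|\Gamma_k(a)-\Gamma_k(s)|\le C(k+1)|a-s|^{\alpha/4}.
\end{equation}
The geometric mean of these two bounds is summable in $k$, so
$\sigma_a(\varphi)^2=\Gamma_0(a)+2\sum_{k\ge1}\Gamma_k(a)$ is $\kappa$-H\"older.
For small $\epsilon$ it is therefore bounded below, and the remaining claims
follow from \eqref{e.phia}.
\end{proof}

The last preliminary is the standard transversality and distortion estimate
(cf.\ \cite[Lemmas~2.4 and~4.4]{S}).

\begin{lemma}[Distortion]\label{l.dist}
For small $\epsilon$ and every $n\ge1$, the collection $\PP_n$ is finite and
covers $[0,\epsilon]$ up to finitely many points. On $\om\in\PP_n$ we have
$|x_n'|\ge c\lambda^n$, and for $a,s\in\om$ and $0\le i\le n$,
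\begin{gather}
|a-s|+|x_i(a)-x_i(s)|\le C\lambda^{i-n}|x_n(a)-x_n(s)|,\label{e.contract}\\
|x_n'(a)/x_n'(s)-1|\le C|x_n(a)-x_n(s)|^\alpha.\label{e.dist}
\end{gather}
The image of $m|_\om$ under $x_n$ has a density $g_\om$, and
\begin{equation}\label{e.density}
|\om|\le\|g_\om\|_\alpha\le C/\sup\nolimits_\om|x_n'| .
\end{equation}
\end{lemma}

\begin{proof}
Put $D_i(a)=(T_a^i)'(x_0(a))$. On the elements of $\PP_n$ the chain rule gives
\begin{equation}\label{e.q}
q_n(a):=\frac{x_n'(a)}{D_n(a)}
=x_0'(a)+\sum_{i=0}^{n-1}\frac{(\partial_aT_a)(x_i(a))}{D_{i+1}(a)} .
\end{equation}
By (I) there is $c_1>0$ with $|q_n(0+)|\ge3c_1$ for all $n\ge1$. Fix $n_0$ with
$M\sum_{i>n_0}\lambda^{-i}\le c_1$ and $c_1\lambda^{n_0}>L$. Take $\epsilon$ so
small that $\PP_{n_0}=\{(0,\epsilon)\}$ and $|q_n|\ge2c_1$ on $(0,\epsilon)$ for
$1\le n\le n_0$. Then \eqref{e.q} gives $c_1\le|q_n|\le C$ for all $n\ge1$.

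For $n\ge n_0$ we have $|x_n'|>L$, so each $x_n-b_k$ is strictly monotone on
$\om\in\PP_n$. Thus, up to finitely many points, $\om$ splits into elements of
$\PP_{n+1}$, at most one for each branch visited by $x_n$. This proves the first
assertion. Also $1+|x_i'|\le C|D_i|\le C\lambda^{i-n}|x_n'|$ on $\om$, and
integration gives \eqref{e.contract}.

Put $u=|x_n(a)-x_n(s)|^\alpha$. For $i<n$, the values of $T'$ at $(a,x_i(a))$ and
$(s,x_i(s))$ differ by at most $C\lambda^{\alpha(i-n)}u$, by \eqref{e.contract}.
The same holds for $\partial_aT$. Hence $|D_i(a)/D_i(s)-1|\le Cu$ for all
$i\le n$, and then $|q_n(a)-q_n(s)|\le Cu$ by \eqref{e.q}. This proves
\eqref{e.dist}.

Finally, $g_\om=1/|x_n'\circ(x_n|_\om)^{-1}|$ on the interval $x_n(\om)$, and
$g_\om=0$ elsewhere. By \eqref{e.dist}, its supremum and its $\alpha$-H\"older
constant on that interval are at most $C/\sup_\om|x_n'|$. Its integral is
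$|\om|$. This gives \eqref{e.density}.
\end{proof}

Decreasing $\epsilon$ does not destroy (III). It deletes some terms of the sum and
alters at most one, which is then at most $C\lambda^{-n}$.

\section{Passing from the parameter space to the phase space}\label{s.switch}

Let $\FF_n$ be the $\sigma$-field generated by $\PP_n$ and the null sets, and
write $E_n=E(\,\cdot\mid\FF_n)$. The $\xi_i$ are uniformly bounded. Apart from
this, the following proposition is all we need to know about them.

\begin{proposition}\label{p.main}
Let $0<\delta<1/2$. Uniformly in $n^\delta\le k,l\le\sqrt n$, the three functions
\begin{equation}\label{e.three}
\xi_n-E_{n+k}\xi_n,\qquad E_n\xi_{n+k},\qquad
E_n\Big(\xi_{n+k}^2+2\sum_{j=1}^l\xi_{n+k}\xi_{n+k+j}-1\Big)
\end{equation}
have $L^1$ norm $O(n^{-3})$.
\end{proposition}

\begin{proof}
We show that each function $F$ in \eqref{e.three} satisfies
\begin{equation}\label{e.local}
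\int_\om|F|\,dm\le Ce^{-cn^\delta}\|g_\om\|_\alpha
\qquad\text{for every }\om\in\PP_n .
\end{equation}
This suffices, since $\sum_\om\|g_\om\|_\alpha=O(e^{n^{\delta/2}})$ by
\eqref{e.density} and (III).

If $a$ and $a'$ lie in the same element of $\PP_{n+k}$, then \eqref{e.contract}
and \eqref{e.holder} give
\[
|\xi_n(a)-\xi_n(a')|\le C\osc(\varphi,C\lambda^{-k},x_n(a))+C\lambda^{-\kappa k}.
\]
Averaging over $a'$ gives the same bound for the first function. By
\eqref{e.osc}, the integral of this bound over $\om$ is at most
$C\lambda^{-\kappa k}\|g_\om\|_\alpha$, as required.

The other two functions are constant on $\om$. So it is enough to estimate the
integrals over $\om$ of the expressions to which $E_n$ is applied. Fix
$s\in\om$. We have $\xi_{n+i}(a)=\varphi_a(T_a^i(x_n(a)))$. Use \eqref{e.holder},
and Lemma~\ref{l.freeze} with $f=\varphi_s$, $y=x_n(a)$ and
$r=|\om|\le C\lambda^{-n}$. For $i\le2\sqrt n$ we obtain
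\[
\int_\om|\xi_{n+i}-\varphi_s\circ T_s^i\circ x_n|\,dm
\le C|\om|^{1+\kappa}+C(\Lambda^i\lambda^{-n})^\alpha\|g_\om\|_\infty
\le C\lambda^{-\kappa n}\|g_\om\|_\alpha .
\]
Hence, up to an error $Cl\lambda^{-\kappa n}\|g_\om\|_\alpha$, the two integrals
equal $\int_\om\psi\circ T_s^k\circ x_n\,dm=\int\psi\,\LL_s^kg_\om\,dm$, where
\[
\psi=\varphi_s\qquad\text{and}\qquad
\psi=\varphi_s^2+2\sum_{j=1}^l\varphi_s\cdot\varphi_s\circ T_s^j-1,
\]
respectively. In both cases $\|\psi\|_\infty\le Cl$. By the normalisation
\eqref{e.phia} and by \eqref{e.corr}, also $|\int\psi\,d\mu_s|\le C\rho^l$. So
\eqref{e.gap} gives
\[
\Big|\int\psi\,\LL_s^kg_\om\,dm\Big|\le C(\rho^l+l\rho^k)\|g_\om\|_\alpha ,
\]
and \eqref{e.local} follows.
\end{proof}

\section{Proof of Theorem~\ref{t.main} by martingale embedding}\label{s.asip}

From here on the proof uses no dynamics. Fix $0<\beta<1/8$. We prove the ASIP
with exponent $1/4+3\beta$. If $e_j$ are martingale differences with
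$\|e_j\|_2=O(j^{2\beta})$, then
\begin{equation}\label{e.slln}
\sum_{j\le J}e_j=O(J^{1/2+3\beta})\qquad\text{almost surely.}
\end{equation}
Indeed, the martingale $\sum_jj^{-1/2-3\beta}e_j$ is bounded in $L^2$, so it
converges almost surely, and Kronecker's lemma applies.

\subsection{The blocks and the martingale}
Put
\[
\ell_j=2\lceil j^\beta\rceil,\qquad N_j=\ell_1+\dots+\ell_j,\qquad
w_j=\sum_{N_{j-1}<i\le N_j}\xi_i .
\]
For $j\ge1$ let $\GG_j=\FF_{N_j+\ell_{j+1}/2}$, the $\sigma$-field at the middle
of the next block. For $j\le0$ let $\GG_j$ be trivial. Write
$\Pi_j=E(\,\cdot\mid\GG_j)$. Note that
\[
w_j^2+2w_jw_{j+1}-\ell_j=\sum_{N_{j-1}<i\le N_j}
\Big(\xi_i^2+2\sum_{i<i'\le N_{j+1}}\xi_i\xi_{i'}-1\Big).
\]
So, for $j\ge3$, each of the three functions in \eqref{e.blocks} below is a sum
of $\ell_j$ functions of the form \eqref{e.three}, with $n\asymp j^{1+\beta}$ and
$k,l\asymp j^\beta$. Proposition~\ref{p.main} with $\delta=\beta/2$ gives
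\begin{equation}\label{e.blocks}
\|w_j-\Pi_jw_j\|_1+\|\Pi_{j-2}w_j\|_1
+\|\Pi_{j-2}(w_j^2+2w_jw_{j+1}-\ell_j)\|_1=O(j^{-2}).
\end{equation}

Define
\[
y_j=\Pi_jw_j-\Pi_{j-2}w_j,\qquad u_j=\Pi_jy_{j+1},\qquad Y_j=y_j+u_j-u_{j-1}.
\]
Here $u_0=0$, and for $j\ge1$ these variables are $\GG_j$-measurable and bounded
by $Cj^\beta$. Since $\Pi_{j-1}y_j=u_{j-1}$ and
$\Pi_{j-1}u_j=\Pi_{j-1}y_{j+1}=0$, the $Y_j$ are martingale differences. By
\eqref{e.blocks}, $\|w_j-y_j\|_1=O(j^{-2})$, so $\sum_j|w_j-y_j|$ is almost
surely finite. Therefore, almost surely,
\begin{equation}\label{e.approx}
\sum_{i\le N}\xi_i=\sum_{j\le J}Y_j+O(N^\beta)\qquad\text{for }N_J\le N<N_{J+1}.
\end{equation}

\subsection{Law of large numbers for $Y_j^2$}
Squaring $Y_j+u_{j-1}=y_j+u_j$ gives
\begin{equation}\label{e.identity}
z_j:=Y_j^2-\ell_j+u_{j-1}^2-u_j^2=y_j^2+2y_ju_j-\ell_j-2Y_ju_{j-1}.
\end{equation}
Now $\Pi_{j-1}(Y_ju_{j-1})=0$ and $y_ju_j=\Pi_j(y_jy_{j+1})$. Hence
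\[
\Pi_{j-2}z_j=\Pi_{j-2}(y_j^2+2y_jy_{j+1}-\ell_j),
\]
which has $L^1$ norm $O(j^{\beta-2})$ by \eqref{e.blocks}. In the decomposition
\[
z_j=(z_j-\Pi_{j-1}z_j)+(\Pi_{j-1}z_j-\Pi_{j-2}z_j)+\Pi_{j-2}z_j ,
\]
the last term is thus almost surely summable. The first two terms are martingale
differences, for $(\GG_j)$ and $(\GG_{j-1})$ respectively, and are bounded by
$Cj^{2\beta}$. We apply \eqref{e.slln} to them. As the terms $u_{j-1}^2-u_j^2$
telescope, we conclude that
\begin{equation}\label{e.squares}
\sum_{j\le J}Y_j^2=N_J+O(J^{1/2+3\beta})\qquad\text{almost surely.}
\end{equation}

\subsection{The embedding}
We use Skorokhod's theorem in the following form \cite[Theorem~A.1]{HH}.

\begin{theorem}
Let $(Y_j)$ be martingale differences with finite fourth moments. Some
probability space carries a standard Brownian motion $W$, a filtration $(\HH_j)$,
and adapted sequences $(\widetilde Y_j)$ and $(\tau_j)$ with $\tau_j\ge0$, such
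that $(\widetilde Y_j)$ has the law of $(Y_j)$ and
\[
\sum_{j\le J}\widetilde Y_j=W\Big(\sum_{j\le J}\tau_j\Big),\qquad
E(\tau_j-\widetilde Y_j^2\mid\HH_{j-1})=0,\qquad
E\tau_j^2\le C\,E\widetilde Y_j^4 ,
\]
where $C$ is an absolute constant.
\end{theorem}

Enlarge this space by drawing $(\eta_i)$ from the conditional law of $(\xi_i)$
given $(Y_j)$, evaluated at $(\widetilde Y_j)$. Then $(\eta,\widetilde Y)$ has
the law of $(\xi,Y)$, so it satisfies \eqref{e.approx} and \eqref{e.squares}.
Apply \eqref{e.slln} to $\tau_j-\widetilde Y_j^2$. For $N_J\le N<N_{J+1}$ we have
$J\le N$ and $N-N_J=O(N^\beta)$, so almost surely
\[
t_N:=\sum_{j\le J}\tau_j=N+O(N^{1/2+3\beta}),\qquad
\sum_{i\le N}\eta_i=W(t_N)+O(N^\beta).
\]
By the reflection principle,
\[
P\Big(\sup_{|t-N|\le N^{1/2+4\beta}}|W(t)-W(N)|>N^{1/4+3\beta}\Big)
\le Ce^{-N^{2\beta}/2}.
\]
The Borel--Cantelli lemma now gives $W(t_N)=W(N)+O(N^{1/4+3\beta})$ almost
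surely. Since $\beta$ can be arbitrarily small, Theorem~\ref{t.main} is proved.
\qed

\section{Removing condition (III)}\label{s.III}

Condition (III) was used only to sum \eqref{e.local}. The following consequence
of (I) and (II) can take its place. We do not claim that (III) itself follows
from them.

\begin{lemma}\label{l.large}
There is $K$ such that the intervals $\om\in\PP_n$ with $|x_n(\om)|<n^{-K}$ have
total length $O(n^{-4})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t.noIII}]
The functions \eqref{e.three} are bounded by $C\sqrt n$, so the intervals in
Lemma~\ref{l.large} contribute $O(n^{-3})$ to their $L^1$ norms. For the other
intervals, \eqref{e.density} gives
$\|g_\om\|_\alpha\le C|\om|/|x_n(\om)|\le Cn^K|\om|$, so \eqref{e.local} can be
summed over them. Thus Proposition~\ref{p.main} holds, and Section~\ref{s.asip}
applies unchanged.
\end{proof}

To prove the lemma we pair orbits which have the same itinerary and the same
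endpoint. This shadowing device is known from linear response theory; see
Dolgopyat \cite{D} and, for tent maps, \cite{CP}.

\begin{proof}[Proof of Lemma~\ref{l.large}]
Let $n$ be large, and let $v=O(\log n)$ be the least integer with
$\lambda^{-\alpha v}\le n^{-5}$. Fix $\om\in\PP_v$ and $s\in\om$. Put
$r=R|\om|\le C\lambda^{-v}$, and define $\hat x_i=T_s^{i-v}\circ x_v$ on $\om$
for $v\le i\le n$. Let $G$ be the open set of $a\in\om$ such that $x_v(a)$ is at
distance more than $r$ from the endpoints of $x_v(\om)$, and $\hat x_i(a)$ is at
distance more than $2r$ from the partition points of $T_s$ for $v\le i<n$. Since
$g_\om\le C\lambda^{-v}$, \eqref{e.bounded} gives
\[
m(\om\setminus G)\le Cn\lambda^{-v}r\le Cn^{-4}|\om| .
\]

Fix $a\in G$ and put $B_i=[\hat x_i(a)-r,\hat x_i(a)+r]$. We construct intervals
$\om\supset U_v\supset\dots\supset U_n$ such that $U_i$ lies in an element of
$\PP_i$ and $x_i(U_i)=B_i$. The interval $U_v$ exists by the definition of $G$.
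Suppose that $U_i$ is given, with $i<n$. As $r>L|\om|$, the rectangle
$\om\times B_i$ lies in one strip. So $U_i$ lies in an element of $\PP_{i+1}$,
and on $U_i$ we have
\[
|x_{i+1}-T_s\circ x_i|\le M|\om|\le(\lambda-1)r .
\]
Since $T_s(B_i)$ contains the closed interval of radius $\lambda r$ around
$\hat x_{i+1}(a)$, it follows that $x_{i+1}(U_i)\supset B_{i+1}$. This gives
$U_{i+1}$.

Let $\om'\in\PP_n$ contain $U_n$. Then $|x_n(\om')|\ge2r>|\om|$. Define
$H(a)\in U_n$ by $x_n(H(a))=\hat x_n(a)$. By the proof of Lemma~\ref{l.dist},
$\om'$ is the only element of $\PP_n$ in $\om$ on which $x_v,\dots,x_{n-1}$ visit
the same branches as $\hat x_v(a),\dots,\hat x_{n-1}(a)$. So $\om'$ is locally
constant in $a$, and $H$ is $C^1$ on $G$. The map $H$ is injective, because
$H(a)$ determines these branches and $\hat x_n(a)$, hence $x_v(a)$ and $a$. With
$a'=H(a)$, the chain rule gives
\[
\frac1{H'(a)}=\frac{x_n'(a')}{\hat x_n'(a)}
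=\frac{x_v'(a')}{x_v'(a)}\prod_{i=v}^{n-1}
\frac{T_{a'}'(x_i(a'))+O(1/|x_i'(a')|)}{T_s'(\hat x_i(a))} .
\]
Here $x_i(a')\in B_i$ and $|x_i'|\ge c\lambda^v$. By \eqref{e.dist} and the
H\"older continuity of $T'$ on strips, every factor is
$1+O(\lambda^{-\alpha v})$. Thus $H'=1+O(n^{-4})$, and
$m(H(G))\ge(1-Cn^{-4})|\om|$.

It follows that the elements $\om'\in\PP_n$ inside $\om$ with
$|x_n(\om')|\le|\om|$ have total length at most $Cn^{-4}|\om|$. Finally, $\PP_v$
has at most $p_0^v$ elements, so those shorter than $n^{-4}p_0^{-v}$ have total
length at most $n^{-4}$. Since $v=O(\log n)$, we have $n^{-4}p_0^{-v}\ge n^{-K}$
for some $K$, and the lemma follows.
\end{proof}

\end{document}
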